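\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:counter}}
\newtheorem*{thmC}{Theorem~\ref{thm:slice}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}_0}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Derivatives of Genus One Knots and Their Witt Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
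We determine which genus one knots are $(1.5)$-solvable, where solvability is defined, as by Cochran and Davis, using the rational derived series. The criterion is one equation for the algebraic concordance class of a derivative. It corrects a conjecture of Cochran and Davis, which we show to be false for every non-trivial genus one slice Alexander polynomial. For slice knots we strengthen both halves of a theorem of Cochran, Harvey and Leidy. The vanishing of the zero-th order signature of a derivative is refined to an identity of Witt classes, and the vanishing first-order signature is shown to come from a Lagrangian of a cable, away from certain resonant roots of the Alexander polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot in $S^3$ is \textbf{slice} if it bounds a locally flat disk in $B^4$. Suppose that $K$ is algebraically slice and bounds a genus one Seifert surface $\Sigma$. Then $\Sigma$ carries exactly two essential simple closed curves of self-linking zero, the \textbf{derivatives} of $K$. If one of them is slice then so is $K$. We study what remains of the converse. Knots with Alexander polynomial $1$ are slice by Freedman's theorem, so we assume throughout that
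\[
\Delta_K(t)\doteq (mt-n)(nt-m),\qquad m,n\geq 1,\quad |m-n|=1.
\]

The first restrictions on a derivative of a slice knot came from Casson--Gordon invariants, through work of Gilmer and Cooper; see \cite{GL} for an account. In particular the average $\rho_0(J)$ of the Levine--Tristram signature function $\sigma_J$ vanishes for one derivative $J$. Cochran, Harvey and Leidy added a metabelian condition.

\begin{thm}[Cochran--Harvey--Leidy {\cite[Theorem 7.2]{CHL}}]\label{thm:CHL}
If $K$ is slice, then some derivative $J$ has $\rho_0(J)=0$, and the first-order signature $\rho(J,P)$ vanishes for some isotropic submodule $P$ of the rational Alexander module $\A(J)$.
\end{thm}

Write $S_{(k,1)}$ for the $(k,1)$-cable of a knot $S$. Gilmer and Livingston \cite{GL} observed that $S_{(m,1)}\#-S_{(n,1)}$ passes the Casson--Gordon tests for every $S$. Cochran and Davis \cite{CD1} then found slice knots with no algebraically slice derivative, and later proved the following.

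\begin{thm}[Cochran--Davis {\cite[Theorems 1.6, 1.7]{CD2}}]\label{thm:CD}
If a derivative $J$ is algebraically concordant to $S_{(m,1)}\#-S_{(n,1)}$ for some knot $S$, then $J$ is associated to a $(1.5)$-solution for $K$. If $J$ is associated to a $(1.5)$-solution, then $\sigma_J(\omega^k)=h(\omega^m)-h(\omega^n)$ for some $k\geq1$ and some piecewise continuous real function $h$.
\end{thm}

\textbf{Conjecture} \cite[Conjecture 1.5]{CD2}: The sufficient condition of Theorem~\ref{thm:CD} is also necessary.

\medskip
We find the exact condition. Let $W=W(\Q(x))$ be the Witt group of hermitian forms over $\Q(x)$, let $w_J\in W$ be the algebraic concordance class of $J$, and let $\psi_k$ be the substitution $x\mapsto x^k$.

\begin{thmA}
A derivative $J$ is associated to a $(1.5)$-solution for $K$ if and only if
\[
\psi_k w_J=\psi_m g-\psi_n g\qquad\text{for some $k\geq 1$ and some $g\in W$.}\tag{$*$}
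\]
Thus $K$ is $(1.5)$-solvable if and only if one of its two derivatives satisfies $(*)$.
\end{thmA}

This differs from the conjectured condition in two ways: $J$ is replaced by a cable, and $g$ need not be the class of a knot. Both changes are needed.

\begin{thmB}
The conjecture is false for all $m,n$. In $(*)$ one cannot always take $g$ to be the class of a knot, even modulo torsion. If $m,n\geq2$ one cannot always take $k=1$.
\end{thmB}

For slice knots we also improve the second half of Theorem~\ref{thm:CHL}. That theorem allows any isotropic submodule, including $P=0$, whose signature $\rho^1(J)$ is hard to compute. Call a root $z$ of $\Delta_J$ \textbf{resonant} if $z^{m^j}/y^{n^j}$ or $z^{n^j}/y^{m^j}$ is a root of unity for some root $y$ of $\Delta_J$ and some $j\geq1$.

\begin{thmC}
If $K$ is slice, then the derivative $J$ associated to a slice disk has the following properties.
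\begin{itemize}
\item[1)] $J$ satisfies $(*)$. In particular $\sigma_J(\omega)=h(\omega^m)-h(\omega^n)$, away from a finite set, for an integer-valued step function $h$.
\item[2)] For some $k$ there is an isotropic submodule $P\subset\A(J_{(k,1)})$, whose non-resonant part is a Lagrangian of the non-resonant summand, such that $\rho(J,P\cap\A(J))=0$.
\end{itemize}
\end{thmC}

This contains Theorem~\ref{thm:CHL}. If $\Delta_J$ has no resonant root, it says that a cable of $J$ is algebraically slice and that a Lagrangian of this cable gives a vanishing first-order signature.

The results have the following limits. As in \cite{CD2}, our solutions are defined with the rational derived series. We call a solution in the original sense of Cochran--Orr--Teichner \cite{COT} \emph{strict}. The necessity of $(*)$ and all our counterexamples hold for strict solutions too, but we construct strict solutions only under an extra hypothesis (see Theorem~\ref{thm:main}). We do not know whether every class satisfying $(*)$ comes from a slice knot. We do not treat higher genus.

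\section{Notation and Background}\label{sec:notation}

Let $M_K$ be zero surgery on $K$, and put $\Lambda=\Z[t^{\pm1}]$. If $H_1(Y)\cong\Z$, put $\A(Y)=H_1(Y;\Q[t^{\pm1}])$, and let $\A(K)=\A(M_K)$. For a derivative $J$ we use the variable $x$ in place of $t$. A submodule $P$ is \textbf{isotropic} if $P\subset P^\perp$ for the Blanchfield form, and \textbf{Lagrangian} if $P=P^\perp$. For $P\subset\A(J)$, let $\rho(J,P)$ be the von Neumann $\rho$-invariant of $M_J$ for the quotient of $G=\pi_1(M_J)$ by the kernel of $G^{(1)}\to\A(J)/P$. The numbers $\rho(J,P)$ with $P$ isotropic are the \textbf{first-order signatures} of \cite{CHL}.

\begin{defn}[{\cite[Definition 2.4]{CD2}}]
A \textbf{$\boldsymbol{(1.5)}$-solution} for $K$ is a compact connected oriented $4$-manifold $Y$ with $\partial Y=M_K$ and $\pi=\pi_1(Y)$, such that
\begin{itemize}
\item[1)] $H_1(M_K)\to H_1(Y)$ is an isomorphism;
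\item[2)] $H_2(Y)$ has a basis of embedded surfaces $L_i,D_i$ with trivial normal bundles, disjoint except that $L_i$ meets $D_i$ transversely once;
\item[3)] $\pi_1(D_i)$ maps into $\pi^{(1)}$, and $\pi_1(L_i)$ maps into $\pi_r^{(2)}=\ker(\pi^{(1)}\to\A(Y))$.
\end{itemize}
It is \textbf{strict} if each $\pi_1(L_i)$ maps into $\pi^{(2)}=\ker(\pi^{(1)}\to H_1(Y;\Lambda))$.
\end{defn}

A slice disk exterior is a strict solution. For any solution the kernel of $\A(K)\to\A(Y)$ is a Lagrangian \cite[Theorem 4.4]{COT}, so it is spanned by one of the derivatives \cite[Lemma 5.5]{CHL}. That derivative is \textbf{associated} to $Y$.

View $\Sigma$ as a disk with two bands, with cores $J$ and $\gamma$ and meridians $\alpha$ and $\beta$. In $H_1(S^3-\Sigma)$ the two push-offs of $J$ are coprime multiples of $\beta$. Modulo $\beta$, the two push-offs of $\gamma$ are $m\alpha$ and $n\alpha$. Since $(*)$ is symmetric in $m$ and $n$, we may name them so that
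\begin{equation}\label{eq:alpha}
H_1(M_K;\Lambda)/\la J\ra\cong\Lambda/(mt-n)\cong\Z[1/mn],\qquad\text{generated by }\alpha .
\end{equation}
We put $r=n/m$.

For a field or skew field $F$ with involution, $W(F)$ is the Witt group of hermitian forms. The involution inverts $x$, $t$ and all group elements. A class $g\in W$ has a signature function $\sigma_g$, defined at all but finitely many points of the unit circle. If $V$ is a Seifert matrix for $J$, then $w_J$ is the class of $(1-x)V+(1-x^{-1})V^T$. We use the following standard facts; see \cite{Le,Lith,Ra2,Sch}.

\begin{itemize}
\item[(W1)] The map $J\mapsto w_J$ embeds the algebraic concordance group in $W$, and $w_{J_{(k,1)}}=\psi_kw_J$. An unknotting sequence presents the exterior of $J$ as $\pm1$-surgery on null-homotopic circles in a solid torus. If $B(x)$ is their equivariant linking matrix, then $w_J=\pm([B]-[B(1)])$.
\item[(W2)] If $\sigma_g=0$, then the order of $g$ is a power of $2$.
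\item[(W3)] A class over the quotient field of a Dedekind ring has a boundary $\partial g$ in the Witt group of linking forms, with one component, its \textbf{residue}, at each self-conjugate prime. The class is \textbf{unramified} at a prime where it has no non-zero residue. This holds if it is represented by a matrix that is invertible over the local ring. Over $\Q[x^{\pm1}]$, $\partial w_J$ is the Blanchfield form, up to sign.
\item[(W4)] If $F$ has characteristic zero and $\bar y=y^{-1}$, then $W(F)\to W(F(y))$ is injective. Its image consists of the classes unramified at all primes of $F[y^{\pm1}]$.
\end{itemize}

If $\G$ is poly-torsion-free-abelian (\textbf{PTFA}), then $\Q\G$ has a skew field of fractions $\K$. By Strebel's lemma \cite{St}, the Betti numbers of a finite pair with $\K$ coefficients are at most its rational Betti numbers. If $\partial Y=M_K$, $H_1(M_K)\cong H_1(Y)$, and $\pi_1(Y)\to\G$ is non-trivial on the meridian, then \cite[Propositions 2.11, 4.3]{COT}
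\begin{equation}\label{eq:ranks}
H_*(M_K;\K)=0,\qquad \dim_\K H_2(Y;\K)=b_2(Y).
\end{equation}

\section{The Witt Class of a Derivative}\label{sec:condition}

We state the main theorem in full and draw some algebraic consequences from $(*)$. The two directions of the theorem are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}.

\begin{thm}\label{thm:main}
A derivative $J$ is associated to a topological $(1.5)$-solution for $K$ if and only if it satisfies $(*)$, and then the solution can be chosen smooth. It can also be chosen strict in each of the following cases:
\begin{itemize}
\item[(a)] $(*)$ holds with $g$ the class of a knot and $k$ dividing a power of $mn$;
\item[(b)] $w_J=4w_{J'}$ for a knot $J'$ satisfying $(*)$.
\end{itemize}
\end{thm}

We shall use the following remark twice. If a step function $h$ on the circle satisfies $h(\omega^m)=h(\omega^n)$, then it is constant, as one sees by counting jumps.

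\begin{lem}\label{lem:k}
If $J$ satisfies $(*)$, then it does so with $k$ dividing a power of $mn$.
\end{lem}

\begin{proof}
Put $\Psi=\psi_m-\psi_n$. It suffices to show that if $\psi_cw=\Psi g$ with $c$ prime to $mn$, then $w\in\Psi W$. Note that $c$ is odd.

Let $\tau\colon W\to W$ be the transfer for the projection $\Q(x)\to\Q(x^c)\cong\Q(x)$ along $x,\dots,x^{c-1}$. For $j$ prime to $c$, the elements $1,x^j,\dots,x^{j(c-1)}$ form an orthonormal basis for this projection. Hence $\tau\psi_c=c$ and $\tau\psi_j=\psi_j\tau$. So $cw=\Psi\tau g$.

The class $\delta=cg-\psi_c\tau g$ satisfies $\Psi\delta=0$. Thus $\sigma_\delta$ is constant, and $\delta$ is a multiple of $\la1\ra$ plus a torsion class. Since $c$ is odd, Scharlau's transfer gives a homomorphism $\tau'$ with $\tau'\psi_c=1$ \cite[\S1]{BL}. The map $e=1-\psi_c\tau'$ kills $\psi_cW$, which contains $\la1\ra$. So $c\,e(g)=e(\delta)$ is torsion, and $2^je(g)=0$ for some $j$ by (W2). Then $\psi_c(2^jw)=\psi_c\Psi(2^j\tau'g)$, so $2^jw\in\Psi W$. As $cw\in\Psi W$ too, the lemma follows.
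\end{proof}

\begin{prop}\label{prop:sig}
If $J$ satisfies $(*)$, then $\sigma_J(\omega)=h(\omega^m)-h(\omega^n)$, away from a finite set, for an integer-valued step function $h$. In particular $\rho_0(J)=0$.
\end{prop}

\begin{proof}
Put $s(\theta)=\sigma_J(e^{2\pi i\theta})$ and $G(\theta)=\sigma_g(e^{2\pi i\theta/k})$, so that $s(\theta)=G(m\theta)-G(n\theta)$. Index Fourier coefficients by $q\in\Q$. Then $\hat s(q)=\hat G(q/m)-\hat G(q/n)$. Since $\hat G$ is square summable, for $q\neq0$ we get
\[
\hat G(q)=\sum_{i\geq0}\hat s(mqr^{-i})=-\sum_{i\geq0}\hat s(nqr^{i}).
\]
Now $\hat s$ is supported on $\Z$. A prime dividing the denominator of $q$ fails to divide $m$ or fails to divide $n$, and accordingly the first or the second sum vanishes. So $G$ has period $1$, and it defines $h$.
\end{proof}

The same argument removes $k$ from Theorem~\ref{thm:CD}. The essential gain in $(*)$ is that it also controls the torsion part of $w_J$.

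Write $[z]$ for the class of $z$ in the $\Q$-vector space $\overline{\Q}{}^*\otimes\Q$. A root $z$ of $\Delta_J$ is resonant exactly when $r^j[z]$ is the class of a root for some $j\neq0$. Roots of unity are resonant, and resonance is preserved by Galois conjugation and by inversion. So $U=\A(J)$ splits orthogonally as $U'\oplus U''$, where $U'$ belongs to the non-resonant roots and $U''$ to the resonant ones. We write
\[
U_k=\Q[x^{\pm1/k}]\otimes U=U'_k\oplus U''_k\supset U .
\]
With its induced form, this is $\A(J_{(k,1)})$. Non-resonance is a variant of the strong coprimality of \cite{CHL3}.

\begin{prop}\label{prop:nonres}
If $J$ satisfies $(*)$, then $U'_l$ has a Lagrangian for some $l$. If $\Delta_J$ has no resonant root, then $(*)$ holds if and only if some cable $J_{(l,1)}$ is algebraically slice.
\end{prop}

\begin{proof}
For $v\in\overline{\Q}{}^*\otimes\Q$, let $\partial_v$ be the sum of the residues at the primes of $\Q[x^{\pm1}]$ that have a root of class $v$. Then $\partial_v\psi_j=\psi_j\partial_{jv}$. Let $z$ be a non-resonant root, and put $v_j=r^j[z]/k$ and $\gamma_j=\partial_{mv_j}g$. Applying $\partial_{v_j}$ to $(*)$ gives
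\[
\psi_m\gamma_j-\psi_n\gamma_{j+1}=\psi_k\partial_{r^j[z]}w_J ,
\]
and the right side is zero for $j\neq0$. The $v_j$ are distinct, so $\gamma_j=0$ for large $|j|$. By induction from both ends, each $\gamma_j$ is killed by some $\psi_l$. The equation for $j=0$ shows that the same is true of $\partial_{[z]}w_J$. This proves the first claim.

If $U=U'$, then $\psi_lw_J\in W(\Q)$ by (W4). Setting $x=1$ in (W1) shows that this class is zero. For the converse take $g=0$.
\end{proof}

\begin{ex}
Let $J$ be the twist knot with $\Delta_J=3x^2-7x+3$. Its signature function vanishes. Its roots $z^{\pm1}$ are non-resonant, and $z$ has valuation $\pm1$ at a prime of $\Q(z)$ over $3$. So $\Delta_J(x^l)$ is irreducible for every $l$, and no cable $J_{(l,1)}$ is algebraically slice. Hence $J$ is never associated to a $(1.5)$-solution, whatever $m$ and $n$ are.
\end{ex}

\section{Derivatives Associated to Solutions}\label{sec:nec}

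We prove that $(*)$ is necessary. The obstruction is a version of the metabelian Witt class of \cite[Section 4]{COT}. The work lies in finding what its vanishing says about $w_J$.

\subsection{A $4$-manifold bounded by $M_K$}

\begin{lem}\label{lem:YJ}
For each derivative $J$ there is a smooth $4$-manifold $Y_J$ with boundary $M_K$ such that
\begin{itemize}
\item[1)] $H_1(M_K)\to H_1(Y_J)$ is an isomorphism;
\item[2)] $J$ is zero in $H_1(Y_J;\Lambda)$ and spans the kernel of $\A(K)\to\A(Y_J)$;
\item[3)] $H_2(Y_J)$ has a basis of immersed spheres with equivariant intersection matrix $B(\alpha)$, where $B$ is a matrix over $\Z[x^{\pm1}]$, $B(1)$ is unimodular of signature zero, and $[B]=\pm w_J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K'$ be obtained by tying $-J$ into the band that carries $J$. This replaces a tubular neighborhood of $\alpha$ by the exterior of $-J$. By (W1) it is achieved by surgery on null-homotopic circles in that neighborhood. The trace $C$ of the surgery is a cobordism from $M_K$ to $M_{K'}$, and its $2$-handles give spheres with matrix $B(\alpha)$. Since $B(1)$ is unimodular, both ends of $C$ induce isomorphisms on $H_1(-;\Lambda)$.

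The knot $K'$ has the slice derivative $J\#-J$. Surgery on its Seifert surface gives a slice disk, in whose exterior this derivative is null-homotopic. Glue that exterior to $C$, and add copies of $\pm\mathbb{CP}^2$ to make the signature zero. The three properties follow from the Mayer--Vietoris sequence.
\end{proof}

\subsection{Two lemmas on Witt groups}

The first lemma is an algebraic form of the cutting-open construction of \cite{CD2}. It is closely related to Ranicki's exact sequence for twisted Laurent extensions \cite{Ra1}. We give a direct proof.

\begin{lem}\label{lem:cut}
Let $\phi$ be an automorphism of a field $F$ of characteristic zero that commutes with its involution. Let $\K$ be the skew field of fractions of the twisted ring $F[t^{\pm1}]$, in which $ta=\phi(a)t$. Then the kernel of $W(F)\to W(\K)$ lies in $(1-\phi)W(F)$.
\end{lem}

\begin{proof}
Suppose that the form $H$ over $F$ acquires a Lagrangian over $\K$. Let $L$ be the intersection of this Lagrangian with $\bigoplus_it^iH$. It is a finitely generated $F[t^{\pm1}]$-module with $L=L^\perp$. Write $u_i\in t^iH$ for the components of a vector $u$. The coefficient of $t^0$ in the extended form is an $F$-valued form $b(u,v)=\sum_ib(u_i,v_i)$. Since $tL=L$, the space $L$ is also its own orthogonal complement for $b$.

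For $j=0,1$ define a hermitian form on $L$ by
\[
s_j(u,v)=\sum_{i\geq j}b(u_i,v_i)=-\sum_{i<j}b(u_i,v_i).
\]
Its radical contains the elements of $L$ supported in degrees $\geq j$, and those supported in degrees $<j$. These include all but finitely many translates of a finite generating set. So the nonsingular quotient $S_j$ is finite dimensional over $F$. Multiplication by $t$ shows that $[S_1]=\phi[S_0]$.

The map $v\mapsto(v,v,v_0)$ from $L$ to $S_0\oplus-S_1\oplus-H$ has isotropic image. Suppose that $(u,u',h)$ is orthogonal to the image, where $u,u'\in L$. This says that
\[
v=\sum_{i<0}u_i+h+\sum_{i\geq1}u'_i
\]
is $b$-orthogonal to $L$, so $v\in L$. Moreover $v-u$ lies in the radical of $s_0$, and $v-u'$ in that of $s_1$. So $v$ maps to $(u,u',h)$. The image is therefore a Lagrangian, and $[H]=(1-\phi)[S_0]$.
\end{proof}

The Alexander module of a solution need not be semisimple. The second lemma deals with this. Let $A=\Q[t]/(t-r)^d$, and let $A_j\subset A$ be the kernel of $(t-r)^j$. Let $F_j$ be the quotient field of the group ring $\Q[A_j]$, and let $\phi$ be the automorphism induced by $t$.

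\begin{lem}\label{lem:jordan}
If the image of $w\in W(F_1)$ lies in $(1-\phi)W(F_d)$, then $w\in(1-\phi)W(F_1)$.
\end{lem}

\begin{proof}
We descend from $j+1$ to $j$, where $j\geq1$. Choose $y\in A_{j+1}-A_j$, so that $F_{j+1}=\bigcup_kF_j(y^{1/k})$. By (W4) we may regard $W(F_j)$ as a subgroup of $W(F_{j+1})$. Suppose that $w=g-\phi g$ with $g\in W(F_{j+1})$. Represent $g$ by a matrix over $\Q[A_{j+1}]$, with determinant $f\neq0$.

Define the Newton polygon of an element of $\Q[A_{j+1}]$ by projecting its support to the plane $A_{j+1}/A_{j-1}\cong\Q^2$. Polygons add under multiplication. On this plane $\phi$ is $r$ times a non-trivial shear, so $A_j/A_{j-1}$ is its only periodic direction. Hence, for large $N$, the polygons of $f$ and $\phi^Nf$ have no other edge direction in common. By Gauss's lemma, a common factor of $f$ and $\phi^Nf$ in $F_j[y^{\pm1/k}]$ may be taken to divide both in $\Q[A_{j+1}]$. Its polygon is then parallel to $A_j/A_{j-1}$, so it is a unit of $F_j[y^{\pm1/k}]$.

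Now $g-\phi^Ng\in W(F_j)$. Choose $k$ so that this relation holds over $F_j(y^{1/k})$. Then $g$ and $\phi^Ng$ have the same residues and coprime determinants. So $g$ is unramified, and $g\in W(F_j)$ by (W4).
\end{proof}

\subsection{The condition is necessary}\label{subsec:nec}

Let $X$ be a compact manifold with $H_1(X)\cong\Z$, and let $\alpha\in\A(X)$ be non-zero with $t\alpha=r\alpha$. Project the torsion module $\A(X)$ onto a primary cyclic summand in which $\alpha$ survives. This summand has the form $A=\Q[t]/(t-r)^d$, and the image $x$ of $\alpha$ spans $A_1$. We obtain a homomorphism to a PTFA group
\begin{equation}\label{eq:Gamma}
\pi_1(X)\to\G=A\rtimes\Z .
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Let $J$ be associated to $Y$, and put $X=Y\cup_{M_K}-Y_J$. This closed manifold has signature zero and $H_1(X)\cong\Z$. On both sides the kernel on $\A(K)$ is spanned by $J$. So $\alpha$ is non-zero in $\A(X)$, and $t\alpha=r\alpha$ by \eqref{eq:alpha}. Take the coefficient system \eqref{eq:Gamma}.

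The group $H_q(A)$ is the $q$-th exterior power of $A$. For $q\geq1$ the only eigenvalue of $t$ on it is $r^q\neq1$. The Wang sequence gives $H_4(\G)=0$. Hence $X\to B\G$ is bordant to a constant map, and the intersection form on $H_2(X;\K)$ is zero in $W(\K)$.

By \eqref{eq:ranks} this form is the sum of the forms of $Y$ and $-Y_J$, and the form of $Y_J$ is $B(x)$. The union $L$ of the surfaces $L_i\subset Y$ lifts to the $\G$-cover. Since $H_3(Y,L;\Q)=0$, we have $H_3(Y,L;\K)=0$. So the $L_i$ are independent in $H_2(Y;\K)$, and by \eqref{eq:ranks} they span a Lagrangian. Thus $w_J$ is zero in $W(\K)$.

By Lemmas~\ref{lem:cut} and~\ref{lem:jordan}, $w_J=g_1-\phi g_1$ over $F_1=\bigcup_k\Q(x^{1/k})$, where $\phi(x)=x^{n/m}$. Take $y=x^{1/k}$ with $k$ so divisible that $g_1$ is defined over $\Q(y^m)$ and the relation holds over $\Q(y)$. In the variable $y$ this relation is $(*)$.
\end{proof}

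\section{Constructing Solutions}\label{sec:suff}

We prove that $(*)$ is sufficient by modifying $Y_J$. The meridian of $K$ conjugates $\psi_mg$ to $\psi_ng$, so its graph is a Lagrangian for the difference. If $g$ is not the class of a knot, this Lagrangian need not have duals. We first make the failure as small as possible and then remove it by surgery on surfaces.

\subsection{Lattices}

Let $R$ be obtained from $\Z[x^{\pm1}]$ by inverting all $s$ with $s(1)=1$. It is a regular factorial ring of dimension two, and $x-1$ lies in its Jacobson radical. Finitely generated reflexive modules over $R$, or over $\Z[x^{\pm1}]$, are therefore projective, and they are free. Each $\psi_jw_J$ is unramified at all height one primes of $R$, by (W1). For a form $N$ over $R$ we write $N(1)=N\otimes_R\Z$. Put $\HH=\la1,-1\ra$.

\begin{lem}\label{lem:lattice}
A class in $W$ that is unramified at all height one primes of $R$ is represented by a unimodular form over $R$. If two unimodular forms $N,N'$ over $R$ have the same class, then $N\oplus\HH^a\cong N'\oplus\HH^b$ for some $a,b\geq1$.
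\end{lem}

\begin{proof}
Let $R'$ be $R$ or $\Z[x^{\pm1}]$, and consider a form $\lambda$ over $\Q(x)$ that is unramified over $R'$. Every $R'$-lattice on which $\lambda$ is integral lies in a maximal one, $M$, and $M$ is reflexive. Let $M^\#$ be the dual lattice. Suppose that $M^\#/M$ is non-zero at a height one prime $(f)$. If $(f)$ is self-conjugate, the local linking form is metabolic, and clearing denominators gives $v\in M^\#-M$ with $\lambda(v,v)\in R'$. Otherwise any $v\in M^\#-M$ with $fv\in M$ has this property. Either case contradicts maximality. So $M=M^\#$, which proves the first claim.

Now let $N$ be unimodular over $R$ with $[N]=0$. Rescale a basis so that the matrix of $N$ has polynomial entries, and enlarge its span to a unimodular lattice $M$ over $\Z[x^{\pm1}]$. Then $RM=N$. Hambleton and Teichner \cite{HT} proved that a unimodular hermitian form on a free $\Z[x^{\pm1}]$-module is extended from $\Z$ if its rank exceeds the absolute value of its signature by at least $6$. So $M\oplus\HH^3$ is extended from an odd form of signature zero, and $N\oplus\HH^3$ is a sum of copies of $\HH$. The second claim follows on applying this to $N\oplus-N'$ and to $N'\oplus-N'$.
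\end{proof}

Let $G$ be a hermitian matrix over $R$ of size $s$ with non-zero determinant. Let $e_i,e_i'$ be the standard basis of $\psi_mG\oplus-\psi_nG$, and let $N$ be a unimodular lattice of rank $2s$ containing it. The \textbf{defect} of $(G,N)$ is the cokernel of
\[
N(1)\otimes\Lambda\to\Lambda^s,\qquad v\mapsto(v\cdot e_i+t\,v\cdot e_i')_i .
\]

\begin{prop}\label{prop:pieces}
If $J$ satisfies $(*)$, then there are $k$ dividing a power of $mn$ and finitely many pairs $(G_j,N_j)$, $j\geq0$, with defects $\E_j$, such that
\begin{itemize}
\item[1)] $\psi_kw_J=\sum_j[N_j]$;
\item[2)] $G_0$ is unimodular, so that $\E_0=0$;
\item[3)] for $j\geq1$ the form $N_j(1)$ is even, and $\E_j$ is a vector space of dimension at most two over some $\F_p$, $p$ odd, on which $t=-1$.
\end{itemize}
In cases (a) and (b) of Theorem~\ref{thm:main}, all the $\E_j$ can be taken to be zero.
\end{prop}

\begin{proof}
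Start with $k$ and $g$ as in Lemma~\ref{lem:k}. We may apply $\psi_l$ to $(*)$ whenever $l$ divides a power of $mn$, and we may add constant forms to $g$.

\emph{Step 1: restricting the ramification.} Diagonalize $g$ with symmetric entries $2^af$, where $f\in\Z[x^{\pm1}]$ is non-zero modulo $2$. Since $f(x^2)\equiv f\bar f\pmod2$, the residue of $\psi_2g$ at $2$ is a multiple of $\la1\ra$. So, after applying $\psi_2$ and subtracting a multiple of $\la2\ra$, we may assume that $g$ is unramified at $2$. This persists under every $\psi_l$.

Symmetric polynomials vanish to even order at $x=1$. So $g$ is represented by a polynomial matrix whose determinant $f$ has $f(1)\neq0$. The class $\psi_{m^N}g-\psi_{n^N}g$ is a sum of classes $\psi_jw_J$, so it is unramified over $R$. Suppose that $\psi_{m^N}g$ ramifies at a prime of $R$ generated by a non-constant irreducible polynomial, with root $z$. Then $z^{m^N}$ and $z^{n^N}$ are both roots of $f$. Their classes in $\overline\Q{}^*\otimes\Q$ differ by the factor $r^N$. If $N$ is large, in terms of $f$, this forces $z$ to be a root of unity. Its order is a prime power $p^a>1$, because $f(1)\neq0$ and the remaining cyclotomic polynomials are units of $R$. If $p\mid n$, then the root $z^{m^N}$ of $f$ has order $p^a$, so $a\leq N$ for large $N$. Then $z^{n^N}=1$, which is impossible. Similarly $p\nmid m$.

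Replace $g$ by $\psi_{m^N}g$. Now $g$ ramifies only at finitely many primes $q$ of $R$, each of which is an odd prime number $p$ or a symmetrized cyclotomic polynomial $\Phi_{p^a}$ with $p\nmid mn$. In both cases $q(1)=p$ is odd, and $\psi_mq/q$ and $\psi_nq/q$ are units of $R$ with value $1$ at $x=1$. The ring $\OO=R/q$ is a discrete valuation ring with uniformizer $x-x^{-1}$ and residue field $\F_p$.

\emph{Step 2: one prime at a time.} Fix such a $q$. Symmetric elements of the quotient field of $\OO$ have even valuation. So the residue of $g$ at $q$ is a sum of linking forms $\la u/q\ra$ with $u$ a symmetric unit of $\OO$. Lift $u$ to an element $v+\bar v$ of $R$. Then $u(1)$ is even and prime to $p$.

Put $a_0=q$, $a_1=u$ and $a_{i+1}=c_ia_i-a_{i-1}$, where $c_i$ is an even integer chosen so that $|a_{i+1}(1)|<|a_i(1)|$. This is possible because the $a_i(1)$ alternate in parity. Stop when $a_l(1)=\pm1$, and put $c_l=a_{l-1}/a_l\in R$; then $c_l(1)$ is even. The tridiagonal matrix with diagonal $c_1,\dots,c_l$ and adjacent entries $-1$ sends $(a_1,\dots,a_l)$ to $(q,0,\dots,0)$. Since $a_l$ is a unit, its cokernel is $R/q$, with linking form $\la u/q\ra$. Let $G_q$ be the block sum of these matrices. Then $G_q(1)$ is even, and $G_q$ ramifies only at $q$, with the same residue as $g$. By Lemma~\ref{lem:lattice}, $g-\sum_q[G_q]$ is represented by a unimodular $G_0$. Put $N_0=\psi_mG_0\oplus-\psi_nG_0$.

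\emph{Step 3: choosing $N_q$.} The linking form $\mathcal T$ of $\psi_mG_q\oplus-\psi_nG_q$ is a unimodular hermitian form on a free $\OO$-module. Its reduction modulo $x-1$ is $T\oplus-T$, where $T$ is the linking form of $G_q(1)$, a symmetric form over $\F_p$. Over the quotient field of $\OO$, the form $\mathcal T$ is the residue of $\psi_kw_J$, which is zero. So $\mathcal T$ has a Lagrangian summand. The orthogonal group of $T\oplus-T$ is transitive on Lagrangians and is generated by reflections, and reflections lift to $\mathcal T$. Hence \emph{every} Lagrangian of $T\oplus-T$ lifts to a Lagrangian summand of $\mathcal T$.

Write $T=(T_+\oplus T_-)\perp T_0$, with $T_\pm$ dual isotropic subspaces and $T_0$ anisotropic. Then $\dim T_0\leq2$. Lift the Lagrangian
\[
\mathcal M=(T_+\times0)+(0\times T_-)+\{(u,-u):u\in T_0\},
\]
and let $N_q$ be the preimage of the lift in the dual lattice. It is self-dual, hence free and unimodular. The form $N_q(1)$ is even, because $pN_q(1)$ lies in $G_q(1)\oplus-G_q(1)$. The defect is
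\[
T[t^{\pm1}]\big/\la u-tu':(u,u')\in\mathcal M\ra\cong T_0[t^{\pm1}]/(1+t).
\]
This proves 1)--3).

In case (a), $g$ is unramified and only $G_0$ occurs. In case (b), apply Steps 1 and 2 to $J'$ and take four copies of each matrix. Since $4W(\F_p)=0$, every $T_0$ is then zero.
\end{proof}

\subsection{Surgery on surfaces}

We use the usual tubing operation. Let $\pi'$ be a normal subgroup of the fundamental group of a $4$-manifold, and consider immersed surfaces whose fundamental groups map into $\pi'$. If two double points cancel in the group ring of the quotient by $\pi'$, they can be removed by tubing one sheet along an arc in the other. The new surfaces lie near the old ones, represent the same classes in the cover, and still have fundamental groups mapping into $\pi'$. Thus classes on which the equivariant intersection form vanishes are represented by disjoint embedded surfaces with trivial normal bundles.

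\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Take $B$ from Lemma~\ref{lem:YJ} and $k,G_j,N_j$ from Proposition~\ref{prop:pieces}. Change the signs of the $G_j$ and $N_j$ if $[B]=-w_J$. By Lemma~\ref{lem:lattice}, after adding one or more copies of $\la1\ra$ to $G_0$, we have an isometry over $R$
\[
B(x^k)\oplus\HH^a\cong\textstyle\bigoplus_jN_j .
\]
Since $G_0(1)$ is odd, an integral change of basis makes its first basis vector characteristic. Put $Y=Y_J\#a(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$ and $\pi=\pi_1(Y)$. By \eqref{eq:alpha} and Lemma~\ref{lem:YJ}, $\alpha$ generates a copy of $\Z[1/mn]$ in $H_1(Y;\Lambda)$. Identify $x$ with the element $\alpha/k$. In $\pi/\pi^{(2)}$ we then have $x^k=\alpha$ and $tx^mt^{-1}=x^n$.

\emph{Step 1: a Lagrangian.} Rescale a basis of each $N_j$, by polynomials with value $1$ at $x=1$, so that it lies in the $\Z[x^{\pm1}]$-span of the spheres in $Y$. Represent these bases by immersed surfaces whose fundamental groups map into $\pi^{(2)}$. By tubing, make the surfaces for different $j$ disjoint.

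Fix $j$, and choose $\delta\in\Z[x^{\pm1}]$ with $\delta(1)=1$ so that all $\delta e_i$ and $\delta e_i'$ lie in the polynomial span of the basis of $N_j$. Put $\delta'=t^{-1}\delta t$ and
\[
\ell_i=\delta'(\delta e_i)+\delta t^{-1}(\delta e_i')\in H_2(Y;\Z[\pi/\pi^{(2)}]).
\]
Formally $\ell_i=\delta\delta'(e_i+t^{-1}e_i')$. Since $t^{-1}(\psi_nG_j)t=\psi_mG_j$, the intersection form vanishes on the $\ell_i$. Represent them by disjoint embedded connected surfaces with trivial normal bundles, whose fundamental groups map into $\pi^{(2)}$. This can be done inside a neighborhood $Z_j$ of the basis surfaces of $N_j$ and finitely many arcs. We take the $Z_j$ to be disjoint. In all we obtain $b_2(Y)/2$ surfaces. Let $Y^\circ$ be their exterior.

\emph{Step 2: the homology of the exterior.} The kernel of the surjection $H_1(Y^\circ;\Lambda)\to H_1(Y;\Lambda)$ is generated by the meridians of the surfaces. It is the cokernel of the map that intersects $H_2(Y;\Lambda)$ with them. Over $\Lambda$ their classes lie in the unimodular submodule $\bigoplus N_j(1)\otimes\Lambda$, so this cokernel is $\E=\bigoplus\E_j$. As $t-1$ is invertible on $\E$, we have $H_1(Y^\circ)\cong\Z$.

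Let $c$ be a push-off of a curve on one of the surfaces in $Z_j$. It bounds a chain in the infinite cyclic cover of $Y$, and its class in $\E$ is given by the intersections of this chain with the surfaces. For $i\neq j$ the curve $c$ misses $Z_i$. Since $N_i(1)$ is unimodular, we can add a cycle in $Z_i$ to make the chain orthogonal to the basis surfaces of $N_i$, and hence to the classes $\ell$ formed from them. Therefore the class of $c$ lies in $\E_j$.

\emph{Step 3: refilling.} The first surface $L_1$ in $Z_0$ is characteristic, because $N_j(1)$ is even for $j\geq1$. Cap off $Y$ with the trace of zero surgery on $K$. This gives a closed smooth manifold with $H_1=0$ and the same intersection form as $Y$. The complement of $L_1$ in it is spin, and we restrict the spin structure to $Y^\circ$. The signature and $L_1\cdot L_1$ are zero, so by Rochlin's formula \cite{FK,Ma} the induced spin structure on $L_1$ has Arf invariant zero.

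Let $L\subset Z_j$ be either $L_1$ or a surface whose meridian $\mu$ is non-zero in $\E$. We claim that there are a standard system of curves $a_i,b_i$ on $L$ and a normal framing such that each push-off of $a_i$ is zero in $\E$ and has the bounding spin structure. For $L_1$ this follows from $\E_0=0$ and the vanishing of the Arf invariant. Otherwise $\E_j/\la\mu\ra$ is cyclic, so we can choose all the $a_i$ in the kernel of $H_1(L)\to\E_j/\la\mu\ra$. Changing the framing along $a_i$ by $c\in\Z$ adds $c\mu$ to its class, and changes its spin structure exactly when $c$ is odd. Since $\mu$ has odd order, both conditions can be met.

For each such $L$, replace $L\times D^2$ by $H\times S^1$, where $H$ is the handlebody in which the $a_i$ bound disks. Keep the other surfaces. The resulting manifold $Y^*$ is smooth and spin. The curves killed in passing from $Y^\circ$ to $Y^*$ were already zero in $H_1(Y^\circ;\Lambda)$. So $H_1(Y^*)\cong\Z$, and $H_1(Y^*;\Lambda)=H_1(Y^\circ;\Lambda)$. In particular $\A(Y^*)=\A(Y)$, since $\E$ is finite.

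If $L$ has genus $h$, then $H\times S^1$ contains $h$ disjoint framed tori, the products of $S^1$ with the push-ins of the $b_i$. Their meridians are homotopic, in their complement, to the $a_i$. Let $\{L_i^*\}$ consist of all these tori and the surfaces that were kept. Each replacement raises the Euler characteristic by $2h-2$ and the number of surfaces by $h-1$, so there are $b_2(Y^*)/2$ surfaces $L^*_i$. By Step 2, all curves on them represent elements of $\E$. So their fundamental groups map into $\pi_1(Y^*)^{(2)}_r$, and into $\pi_1(Y^*)^{(2)}$ if $\E=0$.

\emph{Step 4: duals.} The meridian of each $L_i^*$ is null-homologous in the infinite cyclic cover of $Y^*-\bigcup L_j^*$. So there is an immersed surface $D_i$ that lifts to the infinite cyclic cover and meets $\bigcup L^*_j$ in a single point, lying on $L_i^*$. Since $Y^*$ is spin, the intersection matrix of the $D_i$ over $\Lambda$ has the form $C+\bar C^T$. Replace $D_i$ by $D_i-\sum_jC_{ij}L^*_j$, using parallel copies, and then make the $D_i$ disjoint and embedded by tubing. The $L_i^*$ and $D_i$ span a unimodular sublattice of full rank in the free abelian group $H_2(Y^*)$, so they are a basis. Thus $Y^*$ is a $(1.5)$-solution to which $J$ is associated. It is strict if $\E=0$, and so in cases (a) and (b).
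\end{proof}

\textbf{Open Problem}: Does $(*)$ always give a strict solution?

\section{Counterexamples}\label{sec:counter}

For given $m$ and $n$, every knot $J$ is a derivative of some $K$: tie $J$ into a band of a surface with Seifert matrix $\left(\begin{smallmatrix}0&m\\ n&0\end{smallmatrix}\right)$ and unknotted cores.

\begin{thm}\label{thm:counter}
In each case below there is a knot $J$ with the stated property that is associated to a strict $(1.5)$-solution for every $K$ of which it is a derivative.
\begin{itemize}
\item[1)] For any $m,n$: no non-zero multiple of any $\psi_kw_J$ has the form $\psi_mw_S-\psi_nw_S$ with $S$ a knot.
\item[2)] For $m,n\geq2$: $w_J$ does not have the form $\psi_mg-\psi_ng$ with $g\in W$.
\end{itemize}
\end{thm}

\begin{proof}
1) Let $p$ be a prime factor of $m^2+mn+n^2=3mn+1$. Then $p\nmid mn$, and $r$ has order $3$ modulo $p$. Put $\zeta=e^{2\pi i/p}$. The points $\zeta,\zeta^r,\zeta^{r^2}$ and their conjugates are distinct. Choose $g\in W$ so that $\sigma_g$ jumps by $4$ at the first three, by $-4$ at their conjugates, and nowhere else. To construct $g$, put $u=x+x^{-1}$, regard the symmetrized $\Phi_p$ as a polynomial in $u$, and isolate one of its roots between rationals $a<b$. For suitable signs, the signature of
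\[
\la(u-a)\Phi_p\ra-\la(u-b)\Phi_p\ra\pm\la u-a\ra\pm\la u-b\ra
\]
jumps only at that root, by $\pm4$.

The function $\sigma(\omega)=\sigma_g(\omega^m)-\sigma_g(\omega^n)$ is symmetric and vanishes near $1$. Its jumps are multiples of $4$, and those at $p$-th roots of unity cancel. The remaining jumps are at roots of unity of order $pd$ with $1<d\mid mn$, and these are roots of Alexander polynomials. By Livingston's characterization \cite[Theorem 1]{Liv}, a step function with these properties is the signature function of a knot $J_0$. By (W2), the sum $J'$ of $2^e$ copies of $J_0$ satisfies $(*)$ for some $e$. Let $J$ be the sum of four copies of $J'$. Case (b) of Theorem~\ref{thm:main} applies.

Suppose that $N\psi_kw_J=\psi_mw_S-\psi_nw_S$ with $N\neq0$. Then $\sigma_S(\omega)-2^{e+2}N\sigma_g(\omega^k)$ is constant. So $\sigma_S$ jumps at a root of unity of $p$-power order. This is impossible, since $\Delta_S(1)=\pm1$.

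2) Put $a=mn$, and let $J$ be the twist knot with $\Delta=1-a^2(x-2+x^{-1})$. It has unknotting number one, so $w_J=\pm(\la\Delta\ra-\la1\ra)$. We have $\Delta(x^2)=f\bar f$ with $f=1+a(x-x^{-1})$. So $\psi_2w_J=0$, as is familiar from rational concordance \cite{Cha}, and case (a) of Theorem~\ref{thm:main} applies.

Suppose that $w_J=\psi_mg-\psi_ng$, and let $d$ be the determinant of a form representing $g$. Then $\Delta(x)d(x^m)d(x^n)=\pm h\bar h$ for some $h\in\Q(x)$. Let $z$ be a root of $\Delta$, and let $\zeta_m,\zeta_n$ be primitive roots of unity of orders $m,n$. The field $\Q(z)=\Q(\sqrt{4a^2+1})$ ramifies at a prime not dividing $mn$, so it is not contained in $\Q(\zeta_m,\zeta_n)$. Hence each of
\[
z,\quad \zeta_mz,\quad\zeta_nz,\quad\zeta_m\zeta_nz
\]
is Galois conjugate to its inverse, and $h\bar h$ has even order at each. The orders of $d(x^m)$ at these four points are equal in pairs, and so are those of $d(x^n)$. But the roots of $\Delta$ are simple, real and positive, so its orders at the four points add up to $1$. This is a contradiction.
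\end{proof}

\textbf{Open Problem}: Do the classes in Theorem~\ref{thm:counter} occur for derivatives associated to slice disks?

\section{First-Order Signatures of Derivatives}\label{sec:first}

We keep the notation $U_k=U'_k\oplus U''_k$ of Section~\ref{sec:condition}.

\begin{thm}\label{thm:slice}
Let $J$ be the derivative associated to a slice disk for $K$. Then
\begin{itemize}
\item[1)] $J$ satisfies $(*)$, and hence the conclusion of Proposition~\ref{prop:sig};
\item[2)] for some $k$ there are a Lagrangian $P'\subset U_k'$ and an isotropic $P''\subset U_k''$ such that $\rho(J,(P'\oplus P'')\cap U)=0$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:lag}
Suppose in addition that $\A(J)$ is cyclic, that $\Delta_J$ has no resonant root, and that $f(x^k)$ is irreducible for every irreducible factor $f$ of $\Delta_J$ and every $k$. Then $J$ is algebraically slice, and $\rho(J,P)=0$ for some Lagrangian $P\subset\A(J)$.
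\end{cor}

\begin{proof}
Here $U=U'$, and every submodule of $U_k$ is induced from $U$.
\end{proof}

\begin{ex}
Let $J$ be obtained by tying knots $J_1,J_2$ into the two bands of $9_{46}$. By \cite[Example 4.4]{CHL} its two Lagrangians have signatures $\rho_0(J_1)$ and $\rho_0(J_2)$. Since $\Delta_J=(x-2)(2x-1)$, Corollary~\ref{cor:lag} applies. So $J$ is not associated to a slice disk if both numbers are non-zero. To conclude this from Theorem~\ref{thm:CHL} one must also know that $\rho^1(9_{46})+\rho_0(J_1)+\rho_0(J_2)\neq0$. For $J_2=-J_1$ this is the non-vanishing of $\rho^1(9_{46})$, a number left undetermined in \cite{CHL}.
\end{ex}

The proof of Theorem~\ref{thm:slice} uses the null-bordism of Cochran, Harvey and Leidy. We need the following properties.

\begin{thm}[{\cite[Section 8]{CHL}, \cite[Theorems 5.9, 6.3]{CHL2}}]\label{thm:nb}
If $J$ is associated to a slice disk, then $M_J$ bounds a compact $4$-manifold $V$ with $H_1(V)\cong\Z$, in which the meridian of $J$ represents a non-zero $\alpha\in\A(V)$ with $t\alpha=r\alpha$. For every homomorphism from $\pi_1(V)$ to a PTFA group $\G$ that is non-trivial on $\pi_1(M_J)$,
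\begin{itemize}
\item[1)] the corresponding $\rho$-invariant of $M_J$ is zero;
\item[2)] the kernel of $H_1(M_J;\Q\G)\to H_1(V;\Q\G)$ is isotropic for the Blanchfield form.
\end{itemize}
\end{thm}

The idea is to enlarge this kernel. Non-resonance ensures that the translates of the enlargement do not interfere with one another.

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Part 1) follows from Theorem~\ref{thm:main}. For part 2), give $V$ the coefficient system \eqref{eq:Gamma}. Then
\[
H_1(M_J;\Q\G)=\Q\G\otimes U=\bigoplus_it^i(\Q[A]\otimes U')\ \oplus\ (\Q\G\otimes U''),
\]
with tensor products over $\Q[x^{\pm1}]$ and the Blanchfield form extended from $U$. Let $\iota$ be the map to $H_1(V;\Q\G)$.

Let $\Delta',\Delta''$ be the orders of $U',U''$. The $i$-th translates of $\Q[A]\otimes U'$ and $\Q[A]\otimes U''$ are killed by $\Delta'(x^{r^i})$ and $\Delta''(x^{r^i})$. By non-resonance, $\Delta'(x^{r^i})$ is comaximal in $\Q[A_1]$ with every other polynomial in this list. Hence
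\[
\ker\iota=\bigoplus_it^iQ_0\ \oplus\ Q'',\qquad Q_0\subset\Q[A]\otimes U',\quad Q''\subset\Q\G\otimes U''.
\]
Both $Q_0$ and $Q''$ are isotropic, by Theorem~\ref{thm:nb}. Choose a linear retraction $A\to A_1$, and let $\epsilon\colon\Q[A]\otimes U'\to\Q[A_1]\otimes U'$ be the induced map. The form on $\Q[A]\otimes U'$ takes values in $\Delta_J^{-1}\Q[A]/\Q[A]$, and the retraction carries it to the form on $\Q[A_1]\otimes U'$. So $\epsilon(Q_0)$ is isotropic.

We claim that $\Q[A_1]\otimes U'=\bigcup_kU'_k$ has finite length. It suffices to bound, independently of $k$, the number of factors of $y^k-z$ over $F=\Q(z)$, where $z$ is not a root of unity. The group $F^*/\text{torsion}$ is free abelian, so in it $z$ is the $e$-th power of a primitive element for some $e\geq1$. A monic factor of degree $d$ has a constant term $c$ with $c^k=\pm z^d$. So $k\mid de$, and there are at most $e$ factors.

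Consequently $\epsilon(Q_0)$ is generated by its intersection with some $U'_k$. By Proposition~\ref{prop:nonres} we may choose $k$ so that $U'_k$ is also metabolic. In a metabolic linking form every isotropic submodule lies in a Lagrangian, so choose a Lagrangian $P'\supset\epsilon(Q_0)\cap U'_k$. Put
\[
P''=Q''\cap U''_k,\qquad Q_1=\epsilon^{-1}(\Q[A_1]P'),\qquad Q=\bigoplus_it^iQ_1\ \oplus\ Q''.
\]
Then $P''$ is isotropic, $Q$ is a $\Q\G$-submodule containing $\ker\iota$, and $Q\cap U_k=P'\oplus P''$. So the kernel of the map from $U$ to $H=H_1(V;\Q\G)/\iota(Q)$ is $(P'\oplus P'')\cap U$.

Let $N$ be the kernel of $\pi_1(V)\to\G$. Lifting loops gives a homomorphism $N\to H$ that is equivariant for conjugation. Its kernel $N'$ is therefore normal in $\pi_1(V)$. The quotient $\pi_1(V)/N'$ is PTFA, being an extension of a subgroup of $\G$ by a subgroup of a rational vector space. The kernel of $\pi_1(M_J)\to\pi_1(V)/N'$ is the preimage of $(P'\oplus P'')\cap U$ in $\pi_1(M_J)^{(1)}$. Part 1) of Theorem~\ref{thm:nb} now gives $\rho(J,(P'\oplus P'')\cap U)=0$.
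\end{proof}

\end{document}
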